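# Optimal higher order entanglement witnesses in a split spin-squeezed Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much noise can be tolerated when the entanglement between two halves of a many-body system is detected from moments of their collective spins? We answer this question for spin-squeezed states of $N$ atoms mixed with local white noise. With moments up to an even order $k\ll\sqrt N$ on each side, the largest tolerable noise-to-signal ratio is asymptotically $\eta\,k(k+2)^4(k+4)/(128N)$, where $\eta$ is an explicit function of the squeezing. We construct witnesses that reach this value and prove that no criterion based on these moments exceeds it. Criteria of bounded order therefore fail at a noise fraction of order $1/N$, whereas moments of order $N^{1/6}$ are necessary and sufficient to tolerate a fixed fraction. For pure states, orders $k\gg\sqrt N$ asymptotically reach the separability threshold. We also solve two optimizations that were previously treated numerically: the known first order witness is exactly optimal, and the known second order one is not.

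## I. Introduction

Entanglement between spatially separated parts of a Bose-Einstein condensate is detected with collective spin measurements. Oudot et al. [1] asked which witness best resists local white noise when a spin-squeezed condensate is split in two. Their numerical search returned a scalar product witness $S$ for first order moments and a Duan-Simon type [2] witness $D$ for second order moments. Entanglement and steering have since been observed in split condensates [3], and stronger second order criteria, such as that of Giovannetti et al. [4], have been applied or developed for them [5, 6]. Higher moments are known to improve Bell correlation witnesses for a single ensemble [7]. To our knowledge, the best noise tolerance reachable with moments of a given order has not been determined.

We consider $N$ two-level atoms in a state $\varrho$ on the symmetric subspace $\mathcal H_N$, with collective spin $\vec J$. We assume that $\varrho$ is invariant under a rotation by $\pi$ around $x$, and take $y$ and $z$ as the principal axes of the transverse fluctuations. We define

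$$
\zeta=\frac{4\langle J_z^2\rangle}{N}<1,\qquad \zeta'=\frac{4\langle J_y^2\rangle}{N},\qquad \hat\nu=\frac N2-J_x,\qquad M=\langle(\hat\nu+1)^2\rangle .
$$

Since $J_y^2+J_z^2\le \frac N2(1+2\hat\nu)$, we have $\zeta'\le4\sqrt M$. By *fixed squeezing* we mean that $M$ stays bounded and $\zeta$ stays away from 1 as $N$ grows. Up to $O(1/N)$, $\zeta$ is then the Wineland parameter.

One-axis twisting with $\chi t=\tau/N$ and fixed $\tau>0$ is an example. The formulas of Ref. [8] give $\zeta\to1+\tau^2/2-\sqrt{\tau^2+\tau^4/4}$ and

$$
\langle\hat\nu^2\rangle=\tfrac{N^2}{2}\left(1-\cos^{N-1}\chi t\right)-\tfrac{N(N-1)}{8}\left(1-\cos^{N-2}2\chi t\right).
$$

This is bounded, because both terms equal $N\tau^2/4+O(1)$.

A beam splitter sends $n_a$ atoms to A and $n_b=N-n_a$ to B with binomial probability. Given these numbers, the state is $\varrho$ viewed in $\mathcal H_{n_a}\otimes\mathcal H_{n_b}\supset\mathcal H_N$ [5]. Atom counting reveals $n_a$ and $n_b$, so we fix them until Section V and let the witnesses depend on them. We write $\delta=|n_a-n_b|/N$ and $d=(n_a+1)(n_b+1)$. As in Ref. [1], the noisy state is

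$$
\rho_p=p\,\varrho+(1-p)\,\mathbb 1/d .
$$

An operator has *order $k$* if it is a polynomial of degree at most $k$ in $\vec J^A$ and at most $k$ in $\vec J^B$. Its mean follows from the moments $\langle(\vec e\cdot\vec J^A)^i(\vec e\,'\cdot\vec J^B)^j\rangle$ with $i,j\le k$. A *witness* is a nonzero Hermitian operator $W$ with nonnegative mean on separable states. It detects $\rho_p$ exactly when

$$
\frac{1-p}{p}<R(W)=\frac{-\langle W\rangle_\varrho}{\overline W},\qquad \overline W=\frac{\operatorname{tr}W}{d}.
$$

Let $R_k$ be the supremum of $R(W)$ over witnesses of order $k$. The moments of separable states form a compact convex set. Hence, once $(1-p)/p\ge R_k$, some separable state reproduces all order $k$ moments of $\rho_p$, and nonlinear criteria fail as well.

Let $\eta$ be the positive solution of

$$
(\zeta+\eta)(1+\eta)=1,\qquad\text{that is}\qquad \eta=\tfrac12\left[\sqrt{(1-\zeta)^2+4}-1-\zeta\right]. \tag{1}
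$$

Our main result is that, for even $k\ge2$,

$$
\boxed{\,R_k=\frac{2\Lambda_k}{N}\big[\eta+O(\varepsilon)\big],\qquad \Lambda_k=\frac{k(k+2)^4(k+4)}{256},\qquad \varepsilon=M\Big(\frac{k^2}{N}+\delta\Big)\,} \tag{2}
$$

whenever $\varepsilon$ is below a small absolute constant. Constants in $O(\cdot)$ are absolute, except in statements made at fixed squeezing. At fixed squeezing and small $\delta$, we also obtain for every $k\ge1$

$$
R_k=\Theta\big(\min\{k^6/N,\;N^2\}\big). \tag{3}
$$

Our witnesses belong to the Cauchy-Schwarz family of Hillery and Zubairy [9] and Shchukin and Vogel [10]. They involve local filters, a known way of improving witnesses [11]. The new elements are the optimal filters and the matching bound on all criteria.

Sections II and III treat the two families of Ref. [1], and Section III also derives a bound valid at higher order. Section IV proves Eqs. (2) and (3). Section V compares the witnesses and includes atom number fluctuations. Section VI bounds the number of experimental runs.

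## II. Entanglement witnesses using first order moments

The state of any two atoms is

$$
\varrho_2=\tfrac14\Big[\mathbb 1+m(\sigma_x\otimes\mathbb 1+\mathbb 1\otimes\sigma_x)+\sum_iT_i\,\sigma_i\otimes\sigma_i\Big],
$$

with $m=2\langle J_x\rangle/N$ and

$$
T_z=-\frac{1-\zeta}{N-1},\qquad T_y=\frac{\zeta'-1}{N-1},\qquad T_x+T_y+T_z=1 .
$$

As $T_x\le1$, we have $T_y\ge-T_z>0$. The scalar product witness [1, 12] reads

$$
S=\tfrac14 n_an_b-J_x^AJ_x^B-J_y^AJ_y^B+J_z^AJ_z^B .
$$

It has $\langle S\rangle_\varrho=n_an_bT_z/2$ and $\overline S=n_an_b/4$, so $R(S)=-2T_z$.

To see that this is optimal, note that the partial transpose of $\varrho_2$ has the eigenvalues

$$
\frac{T_z}{2},\qquad \frac{T_y}{2},\qquad \frac14\Big[1+T_x\pm\sqrt{4m^2+(T_y+T_z)^2}\Big].
$$

The last two are nonnegative, because $\varrho_2\ge0$ gives $1+T_x\ge\sqrt{4m^2+(T_y-T_z)^2}$ and $T_yT_z<0$. Thus $p\varrho_2+(1-p)\mathbb 1/4$ has a positive partial transpose when $(1-p)/p\ge-2T_z$. As a two-qubit state, it is then a mixture of pure product states [13].

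In this mixture, replace the first qubit by $n_a$ copies of itself and the second by $n_b$ copies. The result is a separable state with the first order moments of $\rho_p$. For all $n_a,n_b\ge1$, we conclude that

$$
R_1=R(S)=\frac{2(1-\zeta)}{N-1}. \tag{4}
$$

## III. Entanglement witnesses using second order moments

The second family of Ref. [1] consists of polynomials of *total* degree two in $\vec J^A$ and $\vec J^B$. It lies between our orders 1 and 2, and we call its optimal tolerance $R_{\rm II}$.

### A. Construction of the witnesses

For arbitrary local operators $F_A,G_A,F_B,G_B$, let

$$
W=G_A^\dagger G_A\otimes F_B^\dagger F_B+F_A^\dagger F_A\otimes G_B^\dagger G_B+\big(F_A^\dagger G_A\otimes F_B^\dagger G_B+\text{h.c.}\big). \tag{5}
$$

On a product state, $|\langle F^\dagger G\rangle|^2\le\langle F^\dagger F\rangle\langle G^\dagger G\rangle$ holds on each side. The last term is therefore at most twice the geometric mean of the first two in modulus, and $\langle W\rangle\ge0$ on all separable states.

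Taking $F=\mathbb 1$ and $G=L=\sqrt\gamma J_z-iJ_y/\sqrt\gamma$ on each side, with $\gamma>0$, gives

$$
D_\gamma=\gamma\,(J_z^A+J_z^B)^2+\gamma^{-1}(J_y^A-J_y^B)^2-J_x^A-J_x^B .
$$

This is a linear form of the criterion of Ref. [4], and $D_1=D$. With $\Gamma=\gamma+\gamma^{-1}$,

$$
\langle D_\gamma\rangle_\varrho=\frac N4\Big[\gamma\zeta+\frac{1+(N\delta^2-1)T_y}{\gamma}-2m\Big],\qquad
\overline{D_\gamma}=\frac{\Gamma}{12}\big[n_a(n_a+2)+n_b(n_b+2)\big]. \tag{6}
$$

From now on we take $\gamma=1+\eta$. Equation (1) gives $\gamma^{-1}=\zeta+\eta$ and $\gamma\zeta+\gamma^{-1}-2=-\Gamma\eta$. Since $m=1-2\langle\hat\nu\rangle/N$,

$$
\langle D_\gamma\rangle_\varrho=-\frac{\Gamma N}{4}\big[\eta+O(\varepsilon)\big],\qquad R(D_\gamma)=\frac6N\big[\eta+O(\varepsilon)\big], \tag{7}
$$

where $\varepsilon$ is evaluated at $k=2$.

### B. A bound on all witnesses

We now bound the violation of an arbitrary witness $W$ of order $k$, assuming that $\varepsilon$ is small. The idea is to compare $\varrho$ with a separable state that has slightly larger fluctuations.

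*Symbols.* Let $|a,b\rangle$ be the product of the coherent spin states along the unit vectors $a$ and $b$. Integrals over spheres and over $[-1,1]$ are normalized to one. The two symbols of $W$ are defined by

$$
w(a,b)=\langle a,b|W|a,b\rangle,\qquad W=d\int\tilde w(a,b)\,|a,b\rangle\langle a,b| .
$$

For $k\le n_a,n_b$, both $W\mapsto w$ and $W\mapsto\tilde w$ are rotation covariant bijections from the operators of order $k$ to the polynomials of degree at most $k$ in each of $a$ and $b$ [14]. We have $\overline W=\int w$, and $w\ge0$ for a witness.

For any state $\rho$, the mean $\langle W\rangle_\rho$ is the average $\mathbb E\,\tilde w$ over the Husimi probability density $d\,\langle a,b|\rho|a,b\rangle$. With $\hat\nu_A=n_a/2-J_x^A$, the moments of this density are

$$
\begin{aligned}
\mathbb E\,a_ia_j&=\frac{2\langle J_i^AJ_j^A+J_j^AJ_i^A\rangle+(n_a+2)\delta_{ij}}{(n_a+2)(n_a+3)},\qquad
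\mathbb E\,a_ib_j=\frac{4\langle J_i^AJ_j^B\rangle}{(n_a+2)(n_b+2)},\\
\mathbb E\Big(\frac{1-a_x}{2}\Big)^2&=\frac{\langle(\hat\nu_A+1)(\hat\nu_A+2)\rangle}{(n_a+2)(n_a+3)},
\end{aligned} \tag{8}
$$

and likewise for B.

*Expansion.* Let $o$ be the point where $a$ and $b$ both lie along $x$. Let $u=(u_a,u_b)\in\mathbb R^4$ be geodesic normal coordinates at $o$, so that $\theta_a=|u_a|$ and $\theta_b=|u_b|$ are the polar angles.

If $h$ is a polynomial of degree at most $k$ in each of $a$ and $b$, then $s\mapsto h(su)$ is a bounded trigonometric sum with frequencies at most $k(\theta_a+\theta_b)$. Bernstein's inequality [15] gives

$$
\Big|\frac{\mathrm d^j}{\mathrm ds^j}h(su)\Big|\le\big[k(\theta_a+\theta_b)\big]^j\,\|h\|_\infty . \tag{9}
$$

We first apply this to the coherent state at $o$. Its Husimi density is even in $u$ and has $\mathbb E(\theta_a+\theta_b)^2=O(1/N)$. Taylor's formula then bounds $|w(o)-\tilde w(o)|$, and by covariance the same bound holds at every point:

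$$
\|w-\tilde w\|_\infty=O(k^2/N)\,\|\tilde w\|_\infty\le\tfrac12\|\tilde w\|_\infty . \tag{10}
$$

In particular, $\|\tilde w\|_\infty\le2\|w\|_\infty$.

Next, take a state $\rho$ whose Husimi density is even in $u$ and satisfies $\mathbb E(\theta_a+\theta_b)^4=O(M/N^2)$. Expanding to third order, with the remainder bounded by Eq. (9), gives

$$
\langle W\rangle_\rho=\tilde w(o)+\frac12\sum_{ij}C^\rho_{ij}\,\partial_i\partial_j\tilde w(o)+O\Big(\frac{Mk^4}{N^2}\Big)\|w\|_\infty . \tag{11}
$$

Here $C^\rho$ is the matrix of second moments of $u$. Since $(a_y,a_z)=u_a+O(\theta_a^3)$, it equals that of $(a_y,a_z,b_y,b_z)$ up to $O(M/N^2)$.

The state $\varrho$ meets both conditions, by its symmetry and the last line of Eq. (8). We have $4\langle(J_i^A)^2\rangle=n_a+n_a(n_a-1)T_i$ and $4\langle J_i^AJ_i^B\rangle=n_an_bT_i$, and there are no $yz$ correlations. The blocks of $C^\varrho$ for $(a_y,b_y)$ and $(a_z,b_z)$ are thus

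$$
NC_y^\varrho=4I+(\zeta'-1)U+O(\varepsilon),\qquad NC_z^\varrho=4I-(1-\zeta)U+O(\varepsilon),
$$

where $I$ is the identity and $U$ is the $2\times2$ matrix of ones.

*A separable reference state.* We use a spin version of the standard decomposition of separable Gaussian states [16]. Identify the eigenstates of $\hat\nu_A$ with Fock states, so that $J_z^A-iJ_y^A=\sqrt{n_a-\hat\nu_A}\,\hat c$ with $\hat c$ the annihilation operator. Take the squeezed vacuum with $\langle(\hat c+\hat c^\dagger)^2\rangle=1/\gamma$, truncated to $\nu_a\le n_a$ and normalized.

Its amplitudes are real and supported on even $\nu_a$. They decay geometrically, at a uniform rate because $1<\gamma<2$. Hence

$$
\frac{4\langle(J_z^A)^2\rangle}{n_a}=\frac1\gamma+O(1/N),\qquad \frac{4\langle(J_y^A)^2\rangle}{n_a}=\gamma+O(1/N),
$$

and there is no $yz$ correlation. Prepare B in the same way.

Now rotate the two states so that their mean spins tilt in the $(y,z)$ directions by the angles $(v',v)$ for A and $(v',-v)$ for B. Here $v=\pm\sqrt{(1-\zeta)/N}$ and $v'=\pm\sqrt{(\zeta'-1)/N}$, with independent uniform signs. Call the resulting separable state $\sigma$.

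A tilt by $\vec v$ adds $\vec v+O((\theta_a+|\vec v|)^3)$ to $(a_y,a_z)$ and raises $\theta_a$ by at most $|\vec v|$. Therefore Eq. (11) applies to $\sigma$, and up to $O(\varepsilon)$

$$
NC_y^\sigma=2(1+\gamma)I+(\zeta'-1)U,\qquad NC_z^\sigma=2(1+\gamma^{-1})I+(1-\zeta)(2I-U).
$$

With $\gamma=1+\eta$ and $\gamma^{-1}=\zeta+\eta$, both blocks give

$$
C^\sigma=C^\varrho+\frac{2\eta}{N}I+O(\varepsilon/N).
$$

Subtract Eq. (11) for $\varrho$ from Eq. (11) for $\sigma$, and use $\langle W\rangle_\sigma\ge0$. By Eqs. (9) and (10), the second derivatives of $\tilde w$ at $o$ are $O(k^2)\|w\|_\infty$, and those of $\tilde w-w$ are $O(k^4/N)\|w\|_\infty$. We obtain

$$
-\langle W\rangle_\varrho\le\frac{\eta}{N}\,\Delta w(o)+O\Big(\frac{k^2\varepsilon}{N}\Big)\|w\|_\infty , \tag{12}
$$

where $\Delta$ is the Laplacian. It remains to find how large the Laplacian of a nonnegative polynomial can be compared with its mean.

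### C. Result of the optimization

Averaging $w$ over independent rotations of $a$ and $b$ around $x$ gives a polynomial $q(t,t')\ge0$ in $t=a_x$ and $t'=b_x$, with the same degree bounds as $w$. It satisfies

$$
\iint q=\overline W,\qquad q(1,1)=w(o),\qquad -(\partial_t+\partial_{t'})q(1,1)=\tfrac12\Delta w(o). \tag{13}
$$

For total degree two, checking the monomials $1,t,t',t^2,t'^2,tt'$ gives the identity

$$
\iint q+\tfrac13(\partial_t+\partial_{t'})q(1,1)=\tfrac7{12}q(1,1)+\tfrac1{12}\big[q(1,-1)+q(-1,1)\big]+\tfrac14q(-1,-1).
$$

The right side is nonnegative, so $\Delta w(o)\le6\overline W$. Also $\|w\|_\infty=O(\overline W)$, by equivalence of norms on a fixed space of polynomials. Equations (7) and (12) now match:

$$
R_{\rm II}=\frac6N\big[\eta+O(\varepsilon)\big]. \tag{14}
$$

The weighted witness $D_{1+\eta}$ is thus asymptotically optimal in this family.

## IV. Entanglement witnesses using higher order moments

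### A. Construction of the witnesses

White noise harms $D_\gamma$ because it populates the whole Bloch sphere, where $D_\gamma$ is of order $N^2$. We suppress this contribution with polynomial filters peaked around $x$.

Let $k=2r$, let $P_l$ be the Legendre polynomials, and define

$$
K(t)=\sum_{l=0}^r(2l+1)P_l(t),\qquad f=\frac{K}{K(1)},\qquad g=\frac{K'}{K'(1)} .
$$

From $P_l(1)=1$ and $P_l'(1)=l(l+1)/2$ we get

$$
\omega:=\frac1{K(1)}=\frac1{(r+1)^2},\qquad \kappa:=K'(1)=\frac{r(r+1)^2(r+2)}4,\qquad \frac\kappa\omega=\Lambda_k .
$$

The orthogonality relations

$$
\int P_lP_{l'}=\frac{\delta_{ll'}}{2l+1},\qquad \int(1-t^2)P_l'P_{l'}'=\frac{l(l+1)}{2l+1}\,\delta_{ll'} \tag{15}
$$

give $\int f^2=\omega$ and $\int(1-t^2)g^2=2/\kappa$.

On $[-1,1]$, both $|P_l|$ and $|P_l'|$ are maximal at $t=1$, so $|f|,|g|\le1$. Markov's inequality then gives $|1-f(t)|,|1-g(t)|\le r^2(1-t)$. Splitting the integral at $1-t^2=r^{-2}$ also gives $\int g^2=O(r^{-2})$.

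Our witness $W_k$ is Eq. (5) with

$$
F_A=f\big(2J_x^A/n_a\big),\qquad G_A=L_A\;g\big(2J_x^A/n_a\big), \tag{16}
$$

and likewise for B. These operators have degree $r$, so $W_k$ has order $k$. It is a valid witness for all atom numbers.

*Mean on the squeezed state.* In the eigenbasis $|\nu_a,\nu_b\rangle$ of $\hat\nu_A$ and $\hat\nu_B$, each term of Eq. (5) changes $\nu_a$ and $\nu_b$ by at most two. Without filters, its matrix elements are $O(N(\nu+1))$, where $\nu=\nu_a+\nu_b$.

The filters multiply each element by four numbers in $[-1,1]$, each equal to $1+O(k^2(\nu+1)/N)$. Thus $W_k-D_\gamma$ is a banded matrix with elements $O(k^2(\nu+1)^2)$, and its mean on $\varrho$ is $O(Mk^2)$. By Eq. (7),

$$
\langle W_k\rangle_\varrho=-\frac{\Gamma N}{4}\big[\eta+O(\varepsilon)\big]. \tag{17}
$$

*Mean on the noise.* The cross terms are traceless because $L$ changes $\nu$ by $\pm1$. The other terms are averages over the $n+1$ equally spaced eigenvalues $t$ of $2J_x/n$, with $n=n_a$ or $n_b$.

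Each of $n+1$ equal cells of $[-1,1]$ contains its own eigenvalue. The average of a polynomial $h$ therefore differs from $\int h$ by $O(1/n)\int|h'|$. For degree at most $k$, the $L^1$ Markov inequality [17] states that $\int|h'|=O(k^2)\int|h|$. The average of a nonnegative $h$ is hence $[1+O(k^2/N)]\int h$.

The diagonal elements of $L_A^\dagger L_A$ are $\Gamma n_a^2(1-t^2)/8+O(N)$. With the three integrals above,

$$
\frac{\operatorname{tr}F_A^\dagger F_A}{n_a+1}=\omega\big[1+O(k^2/N)\big],\qquad
\frac{\operatorname{tr}G_A^\dagger G_A}{n_a+1}=\frac{\Gamma n_a^2}{4\kappa}\big[1+O(k^2/N)\big].
$$

Adding the two terms of Eq. (5) gives

$$
\overline{W_k}=\frac{\Gamma N^2}{8\Lambda_k}\big[1+O(\varepsilon)\big]. \tag{18}
$$

Equations (17) and (18) yield $R(W_k)=2\Lambda_k[\eta+O(\varepsilon)]/N$.

### B. Optimality with respect to local white noise

We show that every nonnegative polynomial $w$ of degree at most $k=2r$ in each of $a$ and $b$ obeys

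$$
\|w\|_\infty\le(r+1)^4\int w,\qquad \Delta w(o)\le2\Lambda_k\int w . \tag{19}
$$

The first bound follows from the known Nikolskii constant for nonnegative spherical polynomials (see Ref. [18]), and we recover it along the way. We use two classical facts about polynomials $h$ of degree at most $2r$ on $[-1,1]$ [19]:

- Gauss-Radau quadrature: $\int h=\omega h(1)+\sum_{i=1}^r\omega_ih(t_i)$, with fixed nodes $t_i\in(-1,1)$ and weights $\omega_i>0$.
- Lukács' theorem: if $h\ge0$, then $h=h_1^2+(1-t^2)h_2^2$ with real polynomials of degrees at most $r$ and $r-1$.

We start with one variable. For $h\ge0$ we claim that

$$
\int h\ge-\frac{h'(1)}{\kappa}+\frac\omega2\,h(1). \tag{20}
$$

Indeed, $h(1)=h_1(1)^2$ and $-h'(1)=2h_2(1)^2-2h_1(1)h_1'(1)$. Expanding $h_2$ in $P_1',\dots,P_r'$ and using the Cauchy-Schwarz inequality with Eq. (15) gives

$$
2h_2(1)^2\le\kappa\int(1-t^2)h_2^2 .
$$

In the orthonormal basis $\sqrt{2l+1}\,P_l$, the functionals $h_1(1)$ and $h_1'(1)$ are represented by vectors $e_0$ and $e_1$ with

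$$
|e_0|^2=\frac1\omega,\qquad e_0\cdot e_1=\kappa,\qquad |e_1|^2=\sum_{l=0}^r\frac{(2l+1)l^2(l+1)^2}{4}=\frac{r^2(r+1)^2(r+2)^2}{12}.
$$

The largest eigenvalue of $-(e_0e_1^T+e_1e_0^T)$ is $|e_0||e_1|-e_0\cdot e_1=(2/\sqrt3-1)\kappa<\kappa/2$. Hence

$$
-2h_1(1)h_1'(1)\le\frac\kappa2\int h_1^2,\qquad \omega\,h_1(1)^2\le\int h_1^2 .
$$

These three inequalities combine into Eq. (20).

Now apply the quadrature to both variables of the polynomial $q$ in Eq. (13). Keeping only the node $(1,1)$ gives $\int w\ge\omega^2w(o)$. As $o$ could be any point, this is the first bound in Eq. (19).

Keeping instead all nodes with $t=1$ or $t'=1$, and then using Eq. (20) twice, gives

$$
\iint q\ \ge\ \omega\int q(t,1)+\omega\int q(1,t')-\omega^2q(1,1)\ \ge\ -\frac\omega\kappa\,(\partial_t+\partial_{t'})q(1,1).
$$

By Eq. (13), this is the second bound.

Inserting Eq. (19) into Eq. (12) gives $R(W)\le2\Lambda_k[\eta+O(\varepsilon)]/N$ for every witness of order $k$. Together with Section IV A, this proves Eq. (2).

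### C. Result of the optimization at all orders

We now work at fixed squeezing, with $\delta$ below a small constant. Vidal and Tarrach [20] showed that, for a pure state with largest Schmidt amplitudes $s_1\ge s_2$, the state $\rho_p$ is separable exactly when

$$
\frac{1-p}{p}\ge R_\infty=d\,s_1s_2 .
$$

By convexity, $R_k\le d/2$ for every state. Since $R_k$ is nondecreasing in $k$, Eqs. (2) and (4) give Eq. (3) for $k$ up to a small multiple of $\sqrt N$. Monotonicity and $R_k\le d/2$ give it for all larger $k$.

For a pure state $\sum_is_i|\alpha_i\rangle|\beta_i\rangle$, the limit can be made precise. Equation (3) shows that $s_1s_2$ is bounded away from zero. The vectors $\alpha_{1,2}$ and $\beta_{1,2}$ therefore have mean excitation numbers at most $\langle\hat\nu\rangle/s_2^2=O(1)$. In Eq. (5), the choice

$$
F_A=|\alpha_1\rangle\langle\alpha_1|,\quad G_A=|\alpha_1\rangle\langle\alpha_2|,\quad F_B=|\beta_1\rangle\langle\beta_1|,\quad G_B=-|\beta_1\rangle\langle\beta_2|
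$$

gives $\langle W\rangle_\varrho=-2s_1s_2$ and $\operatorname{tr}W=2$.

Let $X$ be any of these four operators, and let $X_l$ be its spherical tensor component of rank $l$. In Hilbert-Schmidt norm,

$$
\sum_ll(l+1)\|X_l\|_2^2=\sum_{i=x,y,z}\|[J_i,X]\|_2^2=O(N).
$$

The last step uses the local inequalities $J_y^2+J_z^2\le\frac n2(1+2\hat\nu)$ and $\hat\nu^2\le n\hat\nu$, together with $[J_x,X]=-[\hat\nu,X]$.

Discarding the ranks $l>k/2$ thus changes $X$ by $O(\sqrt N/k)$ in this norm, and does not increase $\|X\|_2$. With the truncated operators, Eq. (5) is a witness of order $k$ that lies within $O(\sqrt N/k)$ of $W$ in trace norm. Hence

$$
R_k=R_\infty\big[1-O(\sqrt N/k)\big]. \tag{21}
$$

## V. Comparison of the witnesses

### A. Fluctuating atom numbers

We stay at fixed squeezing. For binomial splitting, a witness is a direct sum over $n_a$, and its tolerance is the ratio of the averages of $-\langle W\rangle_\varrho$ and $\overline W$. Equation (4) is unchanged.

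Runs with $\delta>N^{-1/3}$ have total probability at most $2e^{-N^{1/3}/2}$ [21]. If the witness is set to zero on them, Eqs. (2) and (14) hold with $\delta$ replaced by $N^{-1/3}$.

Keeping these rare runs does not change the scaling. Take a witness of order $k$ for any $n_a$. Its symbol $w$ is also the symbol of an operator on $\min(k,n_a)+\min(k,n_b)$ atoms. By permutation symmetry, $\langle W\rangle_\varrho$ and $\overline W$ therefore depend on $w$ only, and we may evaluate them for the most balanced splitting.

There, repeat Section III B with coherent states in place of the local squeezed states. Add independent tilts along $y$ by $\pm\sqrt{2(1-\zeta)/N}$ on each side. This gives $C^\sigma=C^\varrho+2(1-\zeta)I/N+O(k^2/N^2)$, and $\langle W\rangle_\sigma\ge0$ now follows from $w\ge0$ alone. So, for every $n_a$ and even $k$ up to a small multiple of $\sqrt N$,

$$
R_k\le\frac{2\Lambda_k}{N}\big[1-\zeta+O(k^2/N)\big].
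$$

As $1-\zeta<2\eta$, the rare runs can gain at most a factor of two asymptotically. Equation (3) thus holds for the full binomial state.

In the second family of Ref. [1], they gain nothing asymptotically. Only the constant term depends on $n_a$ there, once the Casimir operators are absorbed in it, and it is best chosen minimal. The other coefficients are controlled by the symbol at the most balanced splitting. Hence $\|W\|=O(\overline W_{\rm bal})$ for every $n_a$, where $\overline W_{\rm bal}$ is the noise mean at that splitting. That splitting has probability at least $1/(N+1)$, so the rare runs add only $O(Ne^{-N^{1/3}/2})$ to the tolerance.

### B. Local white noise

Averaging Eq. (6) over the binomial distribution gives, exactly and for any $\gamma>0$,

$$
R(D_\gamma)=\frac{6}{N+5}\;\frac{2m-\gamma\zeta-\gamma^{-1}}{\gamma+\gamma^{-1}} .
$$

Its derivative at $\gamma=1$ is $3(1-\zeta)/(N+5)>0$. So $D$ is not optimal for any $N$. The search in Ref. [1] used a relaxation of the set of local moments that contains only the unweighted uncertainty relation.

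The gain from reweighting is at most a factor $\sqrt5-1$ at leading order. Raising the order gains much more:

| Witness | Leading term of $R$ | $1-p=R/(1+R)$ for $N=500$, $\zeta=0.1$ |
|---|---|---|
| $S$ | $2(1-\zeta)/N$ | 0.36% |
| $D$ | $3(1-\zeta)/N$ | 0.54% |
| $D_{1+\eta}$ | $6\eta/N$ | 0.65% |
| $W_2$ | $24\eta/N$ | 2.6% |
| $W_4$ | $324\eta/N$ | 26% |
| $W_6$ | $1920\eta/N$ | 68% |

The last column only evaluates the leading terms. It omits finite size corrections, whose bound grows with $k$, and its entries are not certified thresholds at $N=500$.

By Eq. (2) and monotonicity, the smallest order that detects $\rho_p$ at a fixed $p\in(0,1)$ and nearly balanced splitting is

$$
k=\big[1+o(1)\big]\left(\frac{128\,(1-p)\,N}{p\,\eta}\right)^{1/6}.
$$

## VI. Required statistics

We finally show that $W_k$ can be estimated with rotations and atom counting in polynomially many runs. We assume fixed squeezing, small $\varepsilon$ and independent, identically prepared runs.

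In each run, choose the directions $\vec e$ and $\vec e\,'$ uniformly at random and measure $\vec e\cdot\vec J^A$ and $\vec e\,'\cdot\vec J^B$. Dephasing along a uniformly random direction multiplies a tensor operator of rank $l$ by $1/(2l+1)$, by Schur's lemma. Let $W_{ll'}$ be the components of $W_k$ with ranks $l$ and $l'$, and set

$$
W'=\sum_{l,l'\le k}(2l+1)(2l'+1)\,W_{ll'} .
$$

The diagonal element of $W'$ in the observed eigenstate is then an unbiased estimator of $\langle W_k\rangle$.

This estimator is bounded by the supremum of the symbol $\tilde w'$ of $W'$. A spherical harmonic of degree $l$ has supremum at most $\sqrt{2l+1}$ times its $L^2$ norm. The Cauchy-Schwarz inequality thus gives $\|\tilde w'\|_\infty=O(k^4)\|\tilde w\|_2$.

Equation (10), applied to each harmonic component, gives $\|\tilde w\|_2\le2\|w\|_2$. Equation (19) gives $\|w\|_2\le(r+1)^2\,\overline{W_k}$. By Eq. (18), the estimator is therefore $O(k^6\overline{W_k})=O(N^2)$.

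If $(1-p)/p\le R(W_k)/2$, the violation is at least $p|\langle W_k\rangle_\varrho|/2$, which is of order $pN$. By Hoeffding's inequality [21],

$$
O\big(N^2p^{-2}\ln(1/\alpha)\big)
$$

runs certify entanglement with error probability $\alpha$. This bound is uniform in $k$, and we do not claim that it is optimal.

## VII. Conclusion

We have determined how the white noise tolerance of a split spin-squeezed condensate depends on the order of the measured moments. The scalar product witness is exactly optimal at first order, and a weighted Duan witness is asymptotically optimal at total degree two. Every criterion of bounded order fails at a noise fraction $O(1/N)$. The filtered witnesses of Eq. (16) overcome this limit with the optimal gain $\Lambda_k\sim k^6/256$, until the tolerance saturates at $k\sim\sqrt N$.

The exact constants at fixed odd orders $k\ge3$ and in the crossover $k\sim\sqrt N$ remain open. We have also assumed ideal atom counting, and including finite detection resolution is the natural next step towards an experiment.
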